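\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=3.6cm]{geometry}

\title{Maximal diameter and volume theorems for Sasaki manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We settle the equality case of the sub-Riemannian Bonnet--Myers theorem for Sasaki manifolds. A complete Sasaki manifold of dimension $2n+1$ is known to have Carnot--Carath\'eodory diameter at most $\pi$ if its transverse holomorphic sectional curvature is at least $4$, or if $n\ge2$ and its transverse orthogonal Ricci curvature is at least $2n-2$. We show that, under either hypothesis alone, only the standard sphere has diameter $\pi$ (cf. Theorem \ref{thm: diameter}). The same holds for the Riemannian diameter, although the K\"ahler analogue for holomorphic sectional curvature is false. Under the first hypothesis we also prove that the standard sphere is the unique maximizer of volume (cf. Theorem \ref{thm: volume}). The Reeb flow may be irregular.
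\end{abstract}

\maketitle

\section{Introduction}\label{sec: introduction}

\subsection{Background}
The model for rigidity statements in comparison geometry is the following theorem of Myers, Bishop and Cheng:

\begin{theorem}[cf. \cite{Che75}]\label{thm: Cheng}
A complete Riemannian $m$--manifold with $\Ric\ge m-1$ has diameter at most $\pi$ and volume at most that of the unit sphere. Either equality forces it to be the unit sphere.
\end{theorem}

On a K\"ahler manifold, the Ricci curvature of a unit vector is the sum of its holomorphic sectional curvature $H$ and its orthogonal Ricci curvature $\Ric^\perp$. A positive lower bound for either summand already controls the diameter (cf. \cite{Tsu57,NZ18}). In particular, Tsukamoto showed that $H\ge4$ implies $\diam\le\pi/2$, the value for $\CP^n$. This estimate is not rigid: the product of two round $2$--spheres of curvature $8$ also has $H\ge4$ and diameter $\pi/2$. Rigidity has been obtained for bisectional curvature by Datar and Seshadri \cite{DS23}; see \cite{Zhu26} for recent work on holomorphic sectional curvature under additional hypotheses. For volume, Datar and Seshadri \cite{DS26} recently proved that $\CP^n$ is extremal under the sole assumption $H\ge4$.

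Now let $(S,g)$ be a Sasaki manifold of dimension $2n+1$. Besides the Riemannian distance $d$, it carries the Carnot--Carath\'eodory distance $d_c\ge d$, measured along curves tangent to the contact distribution. From now on $H$ and $\Ric^\perp$ refer to the transverse K\"ahler metric, or equivalently to the Tanaka--Webster connection. We consider the two conditions
\begin{gather}
H\ge4,\tag{H}\label{H}\\
n\ge2\quad\text{and}\quad\Ric^\perp\ge2n-2.\tag{R}\label{R}
\end{gather}
Both curvature bounds are equalities on the \emph{standard sphere}, by which we mean the unit sphere in $\C^{n+1}$ with the Hopf vector field. The sub-Riemannian comparison theory of Agrachev--Barilari--Rizzi, Lee--Li and Baudoin--Grong--Kuwada--Thalmaier gives the following estimate.

\begin{theorem}[cf. \cite{ABR17,LL18,BGKT19}]\label{thm: known}
A complete Sasaki manifold satisfying \eqref{H} or \eqref{R} is compact, and $\diam(S,d_c)\le\pi$.
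\end{theorem}

\noindent A direct proof of $\diam(S,d)\le\pi$ under \eqref{H} is given by J. Li in \cite[Appendix A]{Li26}. The standard sphere has diameter $\pi$ for both distances, so one is led to ask whether it is the only extremal, as in Cheng's theorem. As far as we know this has remained open, even for the Riemannian diameter when $n\ge2$. Theorem \ref{thm: Cheng} does not apply, since each of our conditions bounds only one part of the Ricci curvature.

\subsection{Main theorems}
Our first theorem answers the question under both conditions and in all dimensions. Manifolds are assumed to be connected.

\begin{theorem}\label{thm: diameter}
Let $(S,g)$ be a complete Sasaki manifold of dimension $2n+1\ge3$ satisfying \eqref{H} or \eqref{R}. The following are equivalent:
\begin{enumerate}
\item $\diam(S,d_c)=\pi$;
\item $\diam(S,d)=\pi$;
\item $(S,g)$ is isomorphic to the standard sphere.
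\end{enumerate}
\end{theorem}

Our second theorem is the corresponding statement for the volume.

\begin{theorem}\label{thm: volume}
Let $(S,g)$ be a complete Sasaki manifold of dimension $2n+1\ge3$ satisfying \eqref{H}. Then $\Vol(S,g)\le\Vol(\mathbb S^{2n+1})$, with equality only for the standard sphere.
\end{theorem}

\begin{remark}
The Bishop theorem of \cite{LL18} uses lower bounds for both $H$ and $\Ric^\perp$. Theorem \ref{thm: volume} is a Sasaki counterpart of \cite{DS26}. Its proof does not use that result, and it applies when the leaf space is an orbifold or is not Hausdorff.
\end{remark}

\subsection{Outline of the paper}
\begin{enumerate}
\item Section \ref{sec: preliminaries} fixes conventions, computes the curvature along a geodesic, and states three theorems which we quote from the literature.

\item In Section \ref{sec: distances} we show that $d_c(p,q)=\pi$ if and only if $d(p,q)=\pi$. The reason is that $\sqrt{\pi^2-d_c(p,\cdot)^2}$ is $1$--Lipschitz along Reeb orbits.

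\item Theorem \ref{thm: diameter} is proved in Section \ref{sec: rigidity}. Under \eqref{H}, a differential inequality along Reeb orbits shows that $\cos d(p,\cdot)$ is the real part of a CR function, and Stoll's theorem then identifies the transverse metric. Under \eqref{R}, Bony's maximum principle shows that all horizontal geodesics from $p$ meet at $q$, and the contact form determines the remaining Jacobi field.

\item Section \ref{sec: volume} proves Theorem \ref{thm: volume} by counting holomorphic functions on the K\"ahler cone. It ends with two applications and two questions.
\end{enumerate}

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Sasaki geometry}
Our reference for this subsection is \cite{BG08}. A Riemannian manifold $(S,g)$ is Sasaki when the cone $C(S)=(\R_+\times S,d\rho^2+\rho^2g)$ is equipped with a complex structure $J$ which makes it K\"ahler. The Reeb field $\xi=J\rho\partial_\rho$ is a unit Killing field on $S$, so its orbits are geodesics. We write $\varphi_s$ for its flow, $\eta=g(\xi,\cdot)$, $\D=\ker\eta$ and $\Phi=\nabla\xi$. Then $\Phi\xi=0$, $\Phi|_\D=J$, and
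\begin{equation}\label{eq: structure}
(\nabla_X\Phi)Y=\eta(Y)X-g(X,Y)\xi,\qquad d\eta(X,Y)=2g(\Phi X,Y).
\end{equation}
The transverse metric is $g^T=g-\eta\otimes\eta$, with K\"ahler form $\omega^T=\frac12d\eta$. Every immersed hypersurface transverse to $\xi$ inherits this K\"ahler structure.

Curves tangent to $\D$ are called \emph{horizontal}. The distance $d_c$ is finite and continuous by the Chow--Rashevskii theorem. When $g$ is complete, it is realized by horizontal curves.

We use the convention that $R(X,Y,Y,X)$ is the sectional curvature of an orthonormal pair. Let $R_0$ be the difference between $R$ and the tensor of constant curvature $1$. It vanishes whenever one of its arguments is $\xi$. For a unit vector $X\in\D$ and an orthonormal basis $E_1,\dots,E_{2n-2}$ of $\{\xi,X,\Phi X\}^\perp$,
\begin{equation}\label{eq: R0}
\begin{aligned}
R_0(\Phi X,X,X,\Phi X)&=H(X)-4,\\
\sum_iR_0(E_i,X,X,E_i)&=\Ric^\perp(X)-(2n-2).
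\end{aligned}
\end{equation}
The curvature tensor of $C(S)$ is the pullback of $R_0$ multiplied by $\rho^2$. Thus \eqref{H} says exactly that $C(S)$ has nonnegative holomorphic sectional curvature.

\begin{remark}\label{rem: space form}
If $H\equiv4$, the cone is flat and $S$ has constant curvature $1$. A nontrivial quotient of the unit sphere has smaller diameter and smaller volume, and a unit Killing field on the unit sphere is a Hopf field. So for the rigidity assertions it suffices to prove $H\equiv4$.
\end{remark}

\subsection{Curvature along a geodesic}
Let $\gamma:[0,r]\to S$ be a unit speed geodesic with velocity $T$ and index form
\[Q(V,V)=\int_0^r\left(|V'|^2-R(V,T,T,V)\right)dt.\]
The number $b=\eta(T)$ is constant since $\xi$ is Killing. Put $a=\sqrt{1-b^2}$. When $a>0$, define
\[\E=\operatorname{span}\{\xi,T,\Phi T\},\qquad\N=\E^\perp.\]
Part (1) of the next lemma is the computation of \cite[Appendix A]{Li26}.

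\begin{lemma}\label{lem: splitting}
Suppose $a>0$. Then $\E$ and $\N$ are parallel along $\gamma$, and so is $\Phi|_\N$. Moreover:
\begin{enumerate}
\item under \eqref{H}, $R(P,T,T,P)\ge|P|^2$ for all $P\in\E\cap T^\perp$;
\item under \eqref{R}, the trace of $R(\cdot,T,T,\cdot)$ on $\N$ is at least $2n-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq: structure}, $\nabla_T\xi=\Phi T$, $\nabla_T(\Phi T)=bT-\xi$, and $\nabla_T\Phi$ vanishes on $\N$. This gives the first assertion. Write $T=aX+b\xi$ with $X\in\D$. For $P\in\E$, the component of $P$ in $\D$ is a combination of $X$ and $\Phi X$. Hence \eqref{eq: R0} gives
\[R_0(P,T,T,P)=a^2g(P,\Phi X)^2\,(H(X)-4).\]
In the same way, the trace of $R_0(\cdot,T,T,\cdot)$ on $\N$ is $a^2(\Ric^\perp(X)-2n+2)$.
\end{proof}

\subsection{Three results from the literature}
The first is Stoll's characterization of $\C^n$; another proof is due to Burns \cite{Bur82}.

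\begin{theorem}[\cite{Sto80}]\label{thm: Stoll}
Let $M$ be a connected complex $n$--manifold and $\tau:M\to[0,\infty)$ a smooth proper surjective function with $\sqrt{-1}\partial\bar\partial\tau>0$. Suppose that on $\{\tau>0\}$ the form $\sqrt{-1}\partial\bar\partial\log\tau$ is semipositive and its $n$--th power vanishes. Then there is a biholomorphism $M\cong\C^n$ under which $\tau=|z|^2$.
\end{theorem}

The second is Bony's maximum principle \cite{Bon69}, in a special case of the form given by Brendle and Schoen.

\begin{theorem}[\cite{BS08}]\label{thm: Bony}
Let $E_1,\dots,E_k$ be smooth vector fields on a Riemannian manifold and let $e\ge0$ be a smooth function with $\sum_i\Hess e(E_i,E_i)\le C|\nabla e|$. If a smooth curve starts in $\{e=0\}$ and its velocity is a smooth combination of the $E_i$, then it stays in $\{e=0\}$.
\end{theorem}

For the third, let $S$ be compact and let $\mathcal O_\lambda$ be the space of holomorphic functions $f$ on $C(S)$ with $\rho\partial_\rho f=\lambda f$. The \emph{index character} is
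\[\chi(t)=1+\sum_{\lambda>0}e^{-\lambda t}\dim\mathcal O_\lambda,\qquad t>0.\]

\begin{theorem}[\cite{MSY08,CS18,BHL18}]\label{thm: character}
Let $\bar s$ be the average over $S$ of the Riemannian scalar curvature of $g^T$. As $t\to0$,
\[\chi(t)=\frac{\Vol(S,g)}{\Vol(\mathbb S^{2n+1})}\,t^{-n-1}\left(1+\frac{\bar s}{8n}\,t+o(t)\right).\]
\end{theorem}

\noindent For quasi-regular structures this is the orbifold Riemann--Roch formula. The general case follows because the coefficients depend continuously on the Reeb field. On the standard sphere, $\bar s=4n(n+1)$ and $\chi(t)=(1-e^{-t})^{-n-1}$.

\section{Comparison of the two distances}\label{sec: distances}

Throughout this section $S$ is complete and satisfies \eqref{H} or \eqref{R}. Fix $p,q\in S$. For an $H^1$ curve $\gamma:[0,1]\to S$, set
\[A(\gamma)=\int_0^1g^T(\gamma',\gamma')\,dt,\qquad I(\gamma)=\int_0^1\eta(\gamma')\,dt.\]
By the Cauchy--Schwarz inequality,
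\begin{equation}\label{eq: energy}
\int_0^1|\gamma'|^2dt=A(\gamma)+\int_0^1\eta(\gamma')^2dt\ge A(\gamma)+I(\gamma)^2,
\end{equation}
with equality when $\eta(\gamma')$ is constant.

Given an $H^1$ function $\theta$ with $\theta(0)=0$, the substitution
\begin{equation}\label{eq: substitution}
\gamma(t)\mapsto\varphi_{\theta(t)}\gamma(t)
\end{equation}
preserves $A$ and adds $\theta'$ to $\eta(\gamma')$. In particular it can be used to make any curve horizontal. Therefore
\begin{equation}\label{eq: m}
m(s):=d_c(p,\varphi_{-s}q)^2=\min\{A(\gamma):\gamma(0)=p,\ \gamma(1)=q,\ I(\gamma)=s\}.
\end{equation}

\begin{lemma}\label{lem: multiplier}
If $m(s_0)>0$, there is $h\in\R$ such that
\begin{equation}\label{eq: support}
m(s)\le m(s_0)-2h(s-s_0)+o(|s-s_0|)
\end{equation}
and $m(s_0)+h^2\le\pi^2$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a minimizer in \eqref{eq: m} for $s_0$. For variation fields vanishing at the endpoints,
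\begin{equation}\label{eq: delta I}
\delta I(V)=\int_0^1d\eta(V,\gamma')\,dt=-2\int_0^1g(V,\Phi\gamma')\,dt.
\end{equation}
This functional is nonzero because $A(\gamma)>0$. Hence there is a Lagrange multiplier $h$ with $\delta A+2h\,\delta I=0$ at $\gamma$. Varying $\gamma$ in a direction with $\delta I\neq0$ gives \eqref{eq: support}.

Apply \eqref{eq: substitution} to obtain a curve $\sigma$ with $\eta(\sigma')\equiv h$. For fixed $\theta$, the substitution is a diffeomorphism between path spaces which preserves $A$ and shifts $I$ by a constant. Thus $\delta A+2h\,\delta I=0$ at $\sigma$, and $\sigma$ minimizes $A$ among curves with the same endpoints and $I=h$. Since $\eta(\sigma')\equiv h$, the first variation of the energy at $\sigma$ is exactly $\delta A+2h\,\delta I$. So $\sigma$ is a Riemannian geodesic, with $a>0$ and length
\[L=\sqrt{m(s_0)+h^2}.\]
By \eqref{eq: energy}, it minimizes the energy under the constraint $I=h$. Every $V\in\ker\delta I$ is tangent to a variation which preserves this constraint, by the implicit function theorem. It follows that $Q\ge0$ on $\ker\delta I$.

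Suppose $L>\pi$, and parametrize $\sigma$ by arc length. Under \eqref{H}, Lemma \ref{lem: splitting} shows that $Q$ is negative definite on the two-dimensional space of fields $\sin(\pi t/L)P$, where $P$ is parallel in $\E\cap T^\perp$. This space meets $\ker\delta I$ nontrivially, a contradiction. Under \eqref{R}, take a parallel orthonormal frame $E_i$ of $\N$. The fields $\sin(\pi t/L)E_i$ lie in $\ker\delta I$ by \eqref{eq: delta I}, while the sum of their index forms is negative. This is again a contradiction.
\end{proof}

Lemma \ref{lem: multiplier} contains the bound $d_c\le\pi$ of Theorem \ref{thm: known}. Keeping the term $h^2$ gives more.

\begin{corollary}\label{cor: distances}
If $d_c(p,q)=\pi$, then $d(p,q)=\pi$. Conversely, if $d(p,q)=\pi$, then $d_c(p,q)=\pi$ and $p,q$ are joined by a horizontal Riemannian geodesic of length $\pi$.
\end{corollary}
\begin{proof}
The function $w=\sqrt{\pi^2-m}$ is continuous with values in $[0,\pi]$. At a point where $0<w(s_0)<\pi$, Lemma \ref{lem: multiplier} gives $|h|\le w(s_0)$, and hence
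\[w(s)\ge w(s_0)-|s-s_0|-o(|s-s_0|).\]
By the monotonicity criterion for Dini derivatives, $w$ is $1$--Lipschitz on each component of $\{0<w<\pi\}$. By continuity it is $1$--Lipschitz on $\R$.

If $d_c(p,q)=\pi$, then $w(0)=0$ and so $m(s)+s^2\ge\pi^2$ for all $s$. By \eqref{eq: energy} and \eqref{eq: m}, every curve from $p$ to $q$ has energy at least $\pi^2$. Thus $d(p,q)=\pi$. The converse follows from $d\le d_c\le\pi$, because a shortest horizontal curve then also realizes $d$.
\end{proof}

\section{Rigidity of the maximal diameter}\label{sec: rigidity}

We now prove Theorem \ref{thm: diameter}. Since $S$ is compact, Corollary \ref{cor: distances} shows that (1) and (2) are equivalent, and (3) clearly implies (2). We therefore fix $p,q$ with $d(p,q)=\pi$. By Remark \ref{rem: space form}, we have to show that $H\equiv4$.

\subsection{Holomorphic sectional curvature case}
Assume \eqref{H}. The usual proof of Cheng's theorem adds the Laplacians of the distances from $p$ and $q$. Here each Hessian is controlled only on its own space $\E$. However, the Reeb field belongs to $\E$ for every geodesic, and this one direction turns out to be enough. Comparison theorems for the vertical Hessian were obtained in \cite{BGKT19}; we need an integrated form which is valid across the cut locus.

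\begin{lemma}\label{lem: antipode}
On a complete Sasaki manifold satisfying \eqref{H},
\begin{equation}\label{eq: antipode}
d(x,y)+d(x,\varphi_\pi y)\le\pi\qquad\text{for all }x,y\in S.
\end{equation}
\end{lemma}
\begin{proof}
Fix $0<\kappa<1$ and let $u(s)=\cos\left(\kappa\,d(x,\varphi_sy)\right)$. We claim that near each $s_0$ there is a smooth function $U\le u$ such that $U=u$ and $U''+\kappa^2U\ge0$ at $s_0$.

Let $r=d(x,\varphi_{s_0}y)\le\pi$. If $r=0$, take $U=\cos\kappa(s-s_0)$. Otherwise choose a minimizing geodesic $\gamma:[0,r]\to S$ from $x$ to $\varphi_{s_0}y$. Let $P$ be the parallel field with $P(r)=\xi-bT$. It has length $a$, and it lies in $\E\cap T^\perp$ if $a>0$. Put
\[V(t)=\frac{bt}{r}\,T+\frac{\sin\kappa t}{\sin\kappa r}\,P,\]
and let $L(s)$ be the length of $t\mapsto\exp_{\gamma(t)}((s-s_0)V(t))$. This curve joins $x$ to $\varphi_sy$, since Reeb orbits are geodesics. The variation formulas and Lemma \ref{lem: splitting} give
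\[L'(s_0)=b,\qquad L''(s_0)\le a^2\kappa\cot\kappa r.\]
As $\kappa r<\pi$, the function $U=\cos\kappa L$ lies below $u$ near $s_0$, and
\[U''(s_0)\ge-\kappa^2(a^2+b^2)\cos\kappa r=-\kappa^2U(s_0).\]
This proves the claim.

By the claim, the sum of $u$ and a second primitive of $\kappa^2u$ is convex. So $u''+\kappa^2u$ is a nonnegative measure. Integrating it against $\sin\kappa s$ on $[0,\pi/\kappa]$ yields $u(0)+u(\pi/\kappa)\ge0$. As $\kappa\to1$ we obtain $\cos d(x,y)+\cos d(x,\varphi_\pi y)\ge0$, which is \eqref{eq: antipode}.
\end{proof}

Taking $x=p$ and $y=q$ in \eqref{eq: antipode} shows that $\varphi_\pi q=p$. Taking $y=q$ and any $x$, and using the triangle inequality, we then get
\begin{equation}\label{eq: no excess}
d(x,p)+d(x,q)=\pi\qquad\text{for all }x\in S.
\end{equation}
Applied to points near $p$, this shows that every unit speed geodesic from $p$ reaches $q$ at time $\pi$ and is minimizing up to that time. Hence $\exp_p$ maps the open ball of radius $\pi$ diffeomorphically onto $S\setminus\{q\}$. Write $r=d(p,\cdot)$, and define
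\[u=\cos r=-\cos d(q,\cdot),\qquad v=\xi u,\qquad F=u-\sqrt{-1}\,v.\]
These functions are smooth on all of $S$.

\begin{lemma}\label{lem: CR}
We have $\xi F=\sqrt{-1}F$, and $dF(\Phi X)=\sqrt{-1}\,dF(X)$ for all $X\in\D$.
\end{lemma}
\begin{proof}
Consider a geodesic from $p$ to $q$ with $a>0$, and a parallel field $P$ in $\E\cap T^\perp$. By Lemma \ref{lem: splitting}, the field $(\sin t)P$ has nonpositive index form. The geodesic is minimizing, so this field is a Jacobi field. Thus $\nabla_P\nabla r=(\cot r)P$, and therefore $\nabla_V\nabla u=-uV$ for every $V\in\E$. In particular
\[\nabla_\xi\nabla u=-u\xi\]
on a dense set, and hence everywhere. Differentiating $v=g(\xi,\nabla u)$ gives
\[dv(X)=du(\Phi X)-u\,\eta(X)\qquad\text{for all }X\in TS.\]
So $\xi v=-u$, and on $\D$ we have $du\circ\Phi=dv$ and $dv\circ\Phi=-du$. Both assertions follow.
\end{proof}

Along a geodesic from $p$ we have $v=-b\sin t$. Consequently
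\[M=\{v=0,\ u>0\}=\exp_p\{X\in\D_p:|X|<\pi/2\}\]
is a connected hypersurface. It is transverse to $\xi$ because $\xi v=-u$, so it is a K\"ahler manifold with K\"ahler form $\omega^T$.

\begin{lemma}\label{lem: FS}
There is a biholomorphism $M\cong\C^n$ under which $\omega^T=\frac{\sqrt{-1}}2\partial\bar\partial\log(1+|z|^2)$.
\end{lemma}
\begin{proof}
Near $M$ write $\log F=-K/2+\sqrt{-1}\,\vartheta$ with $K,\vartheta$ real. By Lemma \ref{lem: CR}, $\xi K=0$ and
\[d\vartheta=\eta+\tfrac12\,dK\circ\Phi.\]
Restricting to $M$ and differentiating gives $\omega^T=\frac{\sqrt{-1}}2\partial\bar\partial K$.

On $M$ we have $K=-2\log\cos r$. Hence $\tau=e^K-1=\tan^2r$ is smooth, proper and surjective onto $[0,\infty)$. At points of $M\setminus\{p\}$ the unit vector $\nabla r$ is horizontal, so $r|_M$ has unit gradient for $g^T$. In holomorphic coordinates this reads
\begin{equation}\label{eq: eikonal}
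K^{i\bar j}K_iK_{\bar j}=\tfrac14|dK|^2_{g^T}=\tau.
\end{equation}
We compute
\[\tau_{i\bar j}=e^K\left(K_{i\bar j}+K_iK_{\bar j}\right),\qquad(\log\tau)_{i\bar j}=\frac{e^K}{\tau}\left(K_{i\bar j}-\frac{K_iK_{\bar j}}{\tau}\right).\]
The first matrix is positive definite. By \eqref{eq: eikonal}, the second is semipositive of rank $n-1$ wherever $\tau>0$. Theorem \ref{thm: Stoll} gives $M\cong\C^n$ with $\tau=|z|^2$, that is, $K=\log(1+|z|^2)$.
\end{proof}

Thus $H\equiv4$ along $M$. Since $\xi F=\sqrt{-1}F$, every Reeb orbit in $\{F\ne0\}$ meets $M$. This set contains $\{r\neq\pi/2\}$ and is therefore dense. Hence $H\equiv4$ on $S$, and Theorem \ref{thm: diameter} holds under \eqref{H}.

\subsection{Orthogonal Ricci curvature case}
Assume \eqref{R}. Let $\Sigma$ be the unit sphere of $\D_p\cong\C^n$, with its standard contact form $\alpha_X=g(\Phi X,\cdot)$. Note that $\ker\alpha_X=\{\xi,X,\Phi X\}^\perp$, and that $d\alpha=2g(\Phi\,\cdot,\cdot)$.

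Consider a minimizing geodesic from $p$ to $q$ with $a>0$, and a parallel orthonormal frame $E_i$ of $\N$. The index forms of the fields $(\sin t)E_i$ are nonnegative, and by Lemma \ref{lem: splitting} their sum is nonpositive. Therefore
\begin{equation}\label{eq: Jacobi}
(\sin t)E\ \text{ is a Jacobi field for every parallel section $E$ of $\N$.}
\end{equation}

\begin{lemma}\label{lem: all directions}
For every $X\in\Sigma$, $\exp_p(\pi X)=q$.
\end{lemma}
\begin{proof}
The set of such $X$ is closed, and it is nonempty by Corollary \ref{cor: distances}. We show that it is open. Let $X_0$ belong to it and put $x_0=\exp_p(\frac\pi2X_0)$. In a small neighborhood of $x_0$, the distances $r_p,r_q$ from $p,q$ are smooth and their gradients are not proportional to $\xi$. There we define
\[e=r_p+r_q-\pi\ge0,\qquad\N_p=\{\xi,\nabla r_p,\Phi\nabla r_p\}^\perp,\]
and similarly $\N_q$. Lemma \ref{lem: splitting} and the index lemma give
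\[\tr_{\N_p}\Hess r_p+\tr_{\N_q}\Hess r_q\le(2n-2)(\cot r_p+\cot r_q)\le0,\]
where the last inequality uses $r_p+r_q\ge\pi$. Since $\nabla r_q=-\nabla r_p+\nabla e$, the orthogonal projections onto $\N_p$ and $\N_q$ differ by $O(|\nabla e|)$. Hence
\[\tr_{\N_p}\Hess e\le C|\nabla e|.\]
By Theorem \ref{thm: Bony}, the set $Z=\{e=0\}$ is invariant under the local flows of sections of $\N_p$.

The map $T\mapsto\exp_p(\frac\pi2T)$ identifies a neighborhood of $X_0$ in the unit sphere of $T_pS$ with a neighborhood of $x_0$ in $\{r_p=\pi/2\}$. On this hypersurface we now have two smooth distributions: $\N_p$, and the image $\N'$ of $T\mapsto\{\xi,T,\Phi T\}^\perp$. A point of $Z$ lies on a minimizing geodesic from $p$ to $q$, so $\N'=\N_p$ at that point by \eqref{eq: Jacobi}.

Let $Y$ be a section of $\N'$ and $\widehat Y$ its projection to $\N_p$. An integral curve of $\widehat Y$ starting in $Z$ stays in $Z$, where $\widehat Y=Y$. It is thus also an integral curve of $Y$. So $Z$ is invariant under the local flows of sections of $\N'$.

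Along $\Sigma$, the distribution $\N'$ corresponds to $\ker\alpha$, which is bracket generating because $n\ge2$. By the Chow--Rashevskii theorem, $\exp_p(\frac\pi2X)\in Z$ for all $X\in\Sigma$ near $X_0$. For these $X$ we have $\exp_p(\pi X)=q$.
\end{proof}

Define $\Psi:[0,\pi]\times\Sigma\to S$ by $\Psi(t,X)=\exp_p(tX)$. By Lemma \ref{lem: all directions} and \eqref{eq: Jacobi}, the restriction of $d\Psi$ to $\ker\alpha$ is $\sin t$ times parallel transport. It remains to find the Jacobi field $Y=d\Psi(\Phi X)$. No curvature bound is available in this direction, and we use the contact form instead.

\begin{lemma}\label{lem: last field}
$Y=(\sin^2t)\,\xi+(\sin t\cos t)\,\Phi T$.
\end{lemma}
\begin{proof}
By \eqref{eq: Jacobi}, the symmetric operator $R(\cdot,T)T$ preserves $\N$, and hence also $\E$. Since $Y(0)=0$ and $Y'(0)=\Phi X$, the field $Y$ stays in $\E\cap T^\perp$. The geodesic is horizontal, so $\xi,\Phi T$ is an orthonormal frame of this plane.

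The form $\Psi^*\eta$ vanishes on $\partial_t$ and on $\ker\alpha$. Thus $\Psi^*\eta=\lambda\alpha$, where $\lambda=\eta(Y)$. On $\ker\alpha$ we get $\Psi^*d\eta=\lambda\,d\alpha$. On the other hand, \eqref{eq: structure} and the parallelism of $\Phi|_\N$ give $\Psi^*d\eta=(\sin^2t)\,d\alpha$ there. Since $n\ge2$, it follows that $\lambda=\sin^2t$. Finally,
\[2g(\Phi T,Y)=d\eta(T,Y)=\partial_t\lambda=2\sin t\cos t.\qedhere\]
\end{proof}

For $t\notin\{0,\pi/2,\pi\}$, the map $\Psi$ is therefore an immersion transverse to $\xi$, and
\[\Psi^*g^T=dt^2+\sin^2t\cos^2t\,\alpha^2+\sin^2t\,g|_{\ker\alpha},\qquad\Psi^*\omega^T=\tfrac12\,d(\sin^2t\,\alpha).\]
On $0<t<\pi/2$ this is the Fubini--Study structure with $H\equiv4$ in polar coordinates. The same is true on $\pi/2<t<\pi$ after replacing $t$ by $\pi-t$. By continuity, $H\equiv4$ on the image of $\Psi$.

Let $x\in S$. The closure of the Reeb flow in the isometry group is a compact group of Sasaki automorphisms. Choose an element $\psi$ of this group which minimizes $d(p,\psi x)$. If $\psi x\ne p$, the first variation formula shows that a minimizing geodesic from $p$ to $\psi x$ is horizontal, and its length is at most $\pi$. So $\psi x$ lies in the image of $\Psi$, and $H\equiv4$ at $x$. Theorem \ref{thm: diameter} is proved.

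\section{Rigidity of the maximal volume}\label{sec: volume}

\subsection{Proof of Theorem \ref{thm: volume}}
By Theorem \ref{thm: diameter}, we may assume that $\diam(S,d)<\pi$. Any two points of $C(S)$ are then joined by a minimizing geodesic which avoids the vertex. The next lemma adapts G. Liu's three-circle argument \cite{Liu16} to this incomplete manifold.

\begin{lemma}\label{lem: order}
A nonzero function $f\in\bigoplus_{0<\mu\le\lambda}\mathcal O_\mu$ vanishes to order at most $\lambda$ at every point of $C(S)$.
\end{lemma}
\begin{proof}
Suppose that $f$ vanishes to order $k>\lambda$ at $x$. Choose $\beta,\varepsilon$ with $\lambda<\beta-\varepsilon<\beta<k$, and put $w(r)=\beta\log r-\varepsilon\log(1+r)$. Then
\begin{equation}\label{eq: w}
w'>0,\qquad w''+\frac{w'}r=-\frac{\varepsilon}{r(1+r)^2}<0.
\end{equation}
Let $r$ be the distance from $x$ in $C(S)$. The function $\log|f|-w(r)$ tends to $-\infty$ at $x$ and at infinity. It does so at the vertex as well, because $f$ tends to zero there. Hence it has a maximum at some $y\neq x$ with $f(y)\ne0$.

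Let $\gamma:[0,\ell]\to C(S)$ be a minimizing geodesic from $x$ to $y$, with velocity $T$. For small $W\in T_yC(S)$, extended by parallel transport, let $\tilde r(\exp_yW)$ be the length of $t\mapsto\exp_{\gamma(t)}(tW/\ell)$. Then $\tilde r$ is smooth near $y$, and $\tilde r\ge r$ with equality at $y$. The cone has nonnegative holomorphic sectional curvature, so the variation formulas give, at $y$,
\[\nabla\tilde r=T,\qquad\Hess\tilde r(T,T)=0,\qquad\Hess\tilde r(JT,JT)\le1/\ell.\]
The function $G=\log|f|-w(\tilde r)$ has a local maximum at $y$. But $\log|f|$ is pluriharmonic near $y$, so \eqref{eq: w} gives
\[\Hess G(T,T)+\Hess G(JT,JT)\ge-w''(\ell)-w'(\ell)/\ell>0.\]
This is a contradiction.
\end{proof}

By Lemma \ref{lem: order}, such a function is determined by its $\lfloor\lambda\rfloor$--jet at one point. Therefore
\[N(\lambda):=\sum_{0<\mu\le\lambda}\dim\mathcal O_\mu\le\binom{\lfloor\lambda\rfloor+n+1}{n+1}.\]
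The right side counts the monomials of degree at most $\lambda$ on $\C^{n+1}$. It follows that
\begin{align*}
\chi(t)&=1+t\int_0^\infty N(\lambda)e^{-\lambda t}\,d\lambda\\
&\le1+(1-e^{-t})^{-n-1}=t^{-n-1}\left(1+\frac{n+1}2\,t+o(t)\right).
\end{align*}
Comparing leading terms with Theorem \ref{thm: character} gives $\Vol(S,g)\le\Vol(\mathbb S^{2n+1})$.

If equality holds, the next terms give $\bar s\le4n(n+1)$. By Berger's formula, the transverse scalar curvature at a point is $n(n+1)$ times the average of $H$ over the unit vectors of $\D$ at that point. Together with \eqref{H} this forces $H\equiv4$, and Remark \ref{rem: space form} finishes the proof.

\subsection{Applications}
Theorem \ref{thm: diameter} can be read as a splitting theorem for cones which needs no bound on the Ricci curvature.

\begin{corollary}
Let $C(S)$ be a K\"ahler cone with compact link, of complex dimension at least $2$ and with nonnegative holomorphic sectional curvature. If its metric completion contains a line, then the completion is flat $\C^{n+1}$.
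\end{corollary}
\begin{proof}
Rescaling the line towards the vertex and passing to a limit gives a line through the vertex. Hence $\diam(S,d)\ge\pi$, and Theorems \ref{thm: known} and \ref{thm: diameter} apply.
\end{proof}

Although the diameter does not characterize $\CP^n$ among K\"ahler manifolds with $H\ge4$, the following isoperimetric quantity does.

\begin{corollary}
Let $(M,\omega)$ be a compact K\"ahler manifold with $H\ge4$ whose K\"ahler class is a real multiple of an integral class. For $x\in M$ and $A\in\R$, let $\ell(x,A)$ be the least length of a loop at $x$ which bounds an integral $2$--chain of symplectic area $A$. Then $\ell(x,A)\le\pi$. If equality holds for one pair $(x,A)$, then $M$ is $\CP^n$ with the Fubini--Study metric of holomorphic sectional curvature $4$.
\end{corollary}
\begin{proof}
The manifold $M$ is simply connected by \cite{Tsu57}. Let $A_0\Z$ be the period group of $\omega$. Take a principal $\R/2A_0\Z$--bundle $S\to M$ with a connection $\eta$ of curvature $2\omega$. It is a Sasaki manifold satisfying \eqref{H}. Fix $p$ over $x$. A loop at $x$ bounds a chain of area $A$ exactly when its horizontal lift from $p$ ends at $\varphi_{-2A}p$. Thus $\ell(x,A)=d_c(p,\varphi_{-2A}p)$, and we apply Theorems \ref{thm: known} and \ref{thm: diameter}.
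\end{proof}

\subsection{Questions}
Diameter estimates are also proved in \cite{ABR17} for contact metric manifolds which are not Sasaki. Our arguments do not cover them, since Section \ref{sec: distances} needs the Reeb flow to be isometric. Does equality in those estimates force the structure to be Sasaki?

The proof of Theorem \ref{thm: volume} uses \eqref{H} in Lemma \ref{lem: order}. Is the standard sphere also the unique maximizer of volume under \eqref{R}?

\begin{thebibliography}{BGKT19}

\bibitem[ABR17]{ABR17} A. Agrachev, D. Barilari and L. Rizzi, \emph{Sub-Riemannian curvature in contact geometry}, J. Geom. Anal. \textbf{27} (2017).

\bibitem[BGKT19]{BGKT19} F. Baudoin, E. Grong, K. Kuwada and A. Thalmaier, \emph{Sub-Laplacian comparison theorems on totally geodesic Riemannian foliations}, Calc. Var. Partial Differential Equations \textbf{58} (2019).

\bibitem[Bon69]{Bon69} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969).

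\bibitem[BG08]{BG08} C. P. Boyer and K. Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem[BHL18]{BHL18} C. P. Boyer, H. Huang and E. Legendre, \emph{An application of the Duistermaat--Heckman theorem and its extensions in Sasaki geometry}, Geom. Topol. \textbf{22} (2018).

\bibitem[BS08]{BS08} S. Brendle and R. Schoen, \emph{Classification of manifolds with weakly $1/4$-pinched curvatures}, Acta Math. \textbf{200} (2008).

\bibitem[Bur82]{Bur82} D. Burns, \emph{Curvatures of Monge--Amp\`ere foliations and parabolic manifolds}, Ann. of Math. \textbf{115} (1982).

\bibitem[Che75]{Che75} S.-Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. \textbf{143} (1975).

\bibitem[CS18]{CS18} T. C. Collins and G. Sz\'ekelyhidi, \emph{K-semistability for irregular Sasakian manifolds}, J. Differential Geom. \textbf{109} (2018).

\bibitem[DS23]{DS23} V. Datar and H. Seshadri, \emph{Diameter rigidity for K\"ahler manifolds with positive bisectional curvature}, Math. Ann. \textbf{385} (2023).

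\bibitem[DS26]{DS26} V. Datar and H. Seshadri, \emph{Volume comparison and rigidity for positive holomorphic sectional curvature}, arXiv:2608.15850.

\bibitem[LL18]{LL18} P. W. Y. Lee and C. Li, \emph{Bishop and Laplacian comparison theorems on Sasakian manifolds}, Comm. Anal. Geom. \textbf{26} (2018).

\bibitem[Li26]{Li26} J. Li, \emph{Compact Vaisman and l.c.K. manifolds with nonnegative bisectional curvature}, arXiv:2609.25880.

\bibitem[Liu16]{Liu16} G. Liu, \emph{Three-circle theorem and dimension estimate for holomorphic functions on K\"ahler manifolds}, Duke Math. J. \textbf{165} (2016).

\bibitem[MSY08]{MSY08} D. Martelli, J. Sparks and S.-T. Yau, \emph{Sasaki--Einstein manifolds and volume minimisation}, Comm. Math. Phys. \textbf{280} (2008).

\bibitem[NZ18]{NZ18} L. Ni and F. Zheng, \emph{Comparison and vanishing theorems for K\"ahler manifolds}, Calc. Var. Partial Differential Equations \textbf{57} (2018).

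\bibitem[Sto80]{Sto80} W. Stoll, \emph{The characterization of strictly parabolic manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{7} (1980).

\bibitem[Tsu57]{Tsu57} Y. Tsukamoto, \emph{On K\"ahlerian manifolds with positive holomorphic sectional curvature}, Proc. Japan Acad. \textbf{33} (1957).

\bibitem[Zhu26]{Zhu26} J. Zhu, \emph{On diameter rigidity from two complementary complex submanifolds}, arXiv:2611.35650.

\end{thebibliography}

\end{document}
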